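# A Wiener-type test for finite slope in Monge–Ampère equations on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie found the exponents at which solutions of three model Monge–Ampère equations acquire infinite slope, or cease to exist, at a flat boundary piece. We find these thresholds at every boundary point of every bounded convex domain. We also give an integral test for finite slope in terms of volumes of caps. The test is always necessary. It is sufficient under a growth condition which holds at Nie's faces and which, for power weights, is not needed in the plane. At faces we obtain Dini criteria for solvability and for finite slope, and the exact logarithmic asymptotics at the critical exponent. Finally, we answer Nie's question on the distance equation.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Let $\mathcal C_0$ be the set of nonzero convex $u\in C(\overline\Omega)$ vanishing on $\partial\Omega$. Equations are understood in the Alexandrov sense, and $\mathcal Mu$ is the Monge–Ampère measure. A convex function has *finite slope* at a boundary point if it has a subgradient there. We put that point at the origin and normalize $\Omega\subset B_1$.

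Let $\mathcal N$ be the cone of linear functions that are nonnegative on $\Omega$, and set
$$m=\dim\mathcal N,\qquad d=n-m.$$
The common kernel $L$ of these functions is the $d$-dimensional ridge of the tangent cone. Fix $\ell$ in the relative interior of $\mathcal N$ with $|D\ell|=1$. Then $\ell\asymp\operatorname{dist}(\cdot,L)$ on $\Omega$. The model equations are
$$\text{(E1)}\ \det D^2u=\operatorname{dist}(\cdot,L)^\alpha,\qquad \text{(E2)}\ \det D^2u=\delta^\alpha,\qquad \text{(E3)}\ \det D^2u=|u|^\alpha .$$
Call $0$ a *face point* if $F=\overline\Omega\cap L$ has nonempty interior in $L$. Every boundary point of a polytope is a face point.

### Previously known results

- Nie [N] proved that at a face point, solutions of (E1) and (E3) have finite slope exactly when $\alpha>2d-n$, and (E1) is solvable exactly when $\alpha>2d-2n$. He proved one-sided versions assuming only a flat piece or only an exterior cone. He asked whether the finite-slope result holds for (E2) with $\alpha<0$, and he expected a sharp logarithmic estimate at $\alpha=2d-n$.
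- Le [L2] proved global Lipschitz bounds for (E2) and (E3) when $\alpha>n-2$. For (E3) with $\alpha=n-2$, Le [L2] (upper bound) and Gu [Gu] (lower bound) proved $|u|\asymp\delta|\log\delta|^{n/2}$ near an $(n-1)$-dimensional face.
- Le [L3] proved that $\mathcal Mu=\mu$ is solvable when $\int\delta\,d\mu<\infty$.
- Hölder estimates under power-type convexity conditions are in [JW, CJ]. Log-Lipschitz estimates for a related class of equations are in [CJLL].

### New results

Put
$$\Omega_t=\Omega\cap\{\ell<t\},\qquad V(t)=|\Omega_t|,\qquad Z_t=(\Omega_t-\Omega_t)\cap L .$$
Throughout, $f$ is positive and continuous on $(0,1]$ and *doubling*: $f(s)\asymp f(t)$ for $t\le s\le2t$. The function $V$ is doubling because $\Omega_{2t}\subset2\Omega_t$. For $A>0$ define
$$T_A(h)=\max\Big\{T\in[h,1]:\ V(h)^2\int_h^Ts^mf(s)\,ds\le A\,h^{n+m+1}\Big\}.$$
Our test is
$$\int_0^1\frac{dh}{T_A(h)}<\infty\quad\text{for some }A>0. \tag{W}$$
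The growth condition is
$$Z_t\subset C(t/h)^\beta Z_h\quad(0<h\le t\le1)\quad\text{for some }\beta<1. \tag{R}$$
This inclusion always holds with $\beta=1$. At a face point it holds with $\beta=0$, and $V(t)\asymp t^m$.

**Theorem 1.**

(a) If some $u\in\mathcal C_0$ with $\det D^2u\ge cf(\ell)$ has finite slope at $0$, then (W) holds.

(b) If (R) and (W) hold, every $u\in\mathcal C_0$ with $\det D^2u\le Cf(\ell)$ has finite slope at $0$.

For power weights put
$$\kappa=\liminf_{t\to0}\frac{\log V(t)}{\log t}\in[m,n],\qquad\omega(t)=V(t)^2t^{\alpha-n},\qquad\theta=\alpha+m+1 .$$
Then (W) becomes
$$\begin{cases}\int_0^1\omega^{1/\theta}\,dt/t<\infty&\text{if }\theta>0,\\[2pt] \int_0^1e^{-A/\omega}\,dt/t<\infty\text{ for some }A&\text{if }\theta=0,\\[2pt] \sup\omega<\infty&\text{if }\theta<0.\end{cases}\tag{W$_\alpha$}$$

**Theorem 2.** If $u\in\mathcal C_0$ solves any of (E1)–(E3) and has finite slope at $0$, then (W$_\alpha$) holds. If $u$ solves (E1), (E3), or (E2) with $\alpha\ge0$, then moreover:

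(a) With no hypothesis on $\Omega$, the slope is finite for $\alpha>n-2\kappa$ and infinite for $\alpha<n-2\kappa$.

(b) If (R) holds or $d\le1$, the slope is finite if and only if (W$_\alpha$) holds. This covers every boundary point of every planar convex domain.

Nie's threshold is the case $\kappa=n-d$. Two examples go beyond it.

- In the plane, the solution of $\det D^2u=1$ has finite slope at $0$ if and only if $\int_\Omega dx/\ell<\infty$. For the boundary curve $x_2=\exp(-|x_1|^{-b})$ this means $b<1$.
- Suppose $\Omega=\{x_n>\sum_{i<n}|x_i|^{q_i}\}$ near $0$, with all $q_i\ge1$. Then (R) holds and $V\asymp t^\kappa$ with $\kappa=1+\sum1/q_i$. At the critical exponent the slope is finite exactly when $1+\sum_{q_i>1}(1-2/q_i)<0$. So, unlike at faces, the critical exponent can give finite slope.

**Theorem 3.** At a face point, $\det D^2u=f(\ell)$ has a solution in $\mathcal C_0$ if and only if
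$$\int_0^1t\,f(t)^{1/(n-d)}\,dt<\infty.$$
The solution has finite slope at $0$ if and only if
$$\int_0^1\big(t^{n-2d}f(t)\big)^{1/(d+1)}\,\frac{dt}t<\infty .$$

Next let $v(x)=|\Omega\cap(2x-\Omega)|$ be the Macbeath function. For $\rho\in\{\ell,\delta\}$ set
$$a_0(\rho)=\inf\{\alpha:\sup_\Omega v^2\rho^\alpha<\infty\},\qquad a_1=\inf\{\alpha:\sup_\Omega v^2\delta^\alpha\ell^{-n}<\infty\}.$$

**Theorem 4.** Let $\Omega$ be arbitrary.

(a) The equation $\det D^2u=g$ with $g\asymp\rho^\alpha$ is solvable in $\mathcal C_0$ for $\alpha>a_0(\rho)$, and not for $\alpha<a_0(\rho)$. Moreover $a_0(\ell)=-2\kappa$.

(b) If $\alpha>a_1$, every $u\in\mathcal C_0$ with $\det D^2u\le C\delta^\alpha$ has finite slope at $0$. If $\alpha<a_1$, solutions of (E2) have infinite slope there. Moreover $n-2\kappa\le a_1\le\max\{n-2\kappa,-2\}$.

(c) (Nie's question.) Let $2k-n<\alpha<0$. Consider the assertion: whenever $\Omega$ lies in a convex cone with a $k$-dimensional ridge through $0$, every $u\in\mathcal C_0$ with $\det D^2u\le C\delta^\alpha$ has finite slope at $0$. This is true if $\alpha>-2$ and false if $\alpha\le-2$. For $\alpha<-2$ it fails even for exact solutions of (E2).

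Finally, let $0$ be a face point and $\alpha=2d-n$. Use orthonormal coordinates $(y,z',t)$ with $y\in L$ and $t=\ell$. Put $\xi=z'/t$ and $\Sigma=\xi(\Omega)$, a bounded convex domain in $\mathbb R^{m-1}$. Set
$$(p,g)=\big(0,(1+|\xi|^2)^{\alpha/2}\big)\ \text{ for (E1)},\qquad(p,g)=(\alpha,1)\ \text{ for (E3)}.$$
Let $w$ on $F^\circ$ and $\varphi$ on $\Sigma$ be positive concave solutions, with zero boundary values, of
$$\det(-D^2w)=\lambda w^d,\qquad\det(-D^2\varphi)=g\,\varphi^{p-d-1}. \tag{1}$$
Thus $\lambda$ is the Monge–Ampère eigenvalue of the face. For (E3), the second equation is that of the hyperbolic affine sphere. If $d=0$ take $w=\lambda=1$. If $m=1$ take $\varphi=1$.

**Theorem 5.** Let $u\in\mathcal C_0$ solve (E1) or (E3) with $\alpha=2d-n$, and put $\gamma=\frac{d+1}{n-p}$. Then, locally uniformly in $(y,\xi)\in F^\circ\times\Sigma$,
$$\lim_{t\to0}\frac{-u(y,t\xi,t)}{t\,|\log t|^{\gamma}}=\big(\lambda\gamma^{d+1}\big)^{-1/(n-p)}\varphi(\xi).$$

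For (E3) with $d=n-1$, this sharpens the Le–Gu bounds to $|u|\sim\lambda^{-1/2}(2/n)^{n/2}\,\delta|\log\delta|^{n/2}$.

Some endpoint cases remain open. We do not prove that (W$_\alpha$) is sufficient when $d\ge2$ and (R) fails, and Theorem 4(a),(b) make no claim at $\alpha=a_0(\rho)$ or $\alpha=a_1$.

## 2. Preliminaries

Write $t_j=2^{-j}$. Volumes and determinants in dimension zero equal $1$.

We use the following standard facts [G, F]: the comparison principle, the inequality $\mathcal M(u_1+u_2)\ge\mathcal Mu_1+\mathcal Mu_2$, weak continuity of $\mathcal M$, solvability with zero boundary values for finite measures, and interior regularity. In particular, $\det D^2u=g$ is solvable if it has a subsolution in $\mathcal C_0$: solve with $\min(g,i)$ and let $i\to\infty$.

**Subcritical comparison** ([L2, Lemma 2.1], in the form proved in [N, §2.2]). Let $\alpha<n$, and let $u,B$ be convex and continuous on the closure of a bounded convex domain. Suppose $0\ge u\ge B$ on the boundary. Suppose also that $B<0$, $\det D^2u\le M|u|^\alpha$ and $\det D^2B\ge M|B|^\alpha$ inside. Then $u\ge B$.

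**Cores.** For a convex body $K\subset\mathbb R^k$, let $K'$ be its image under the homothety of ratio $1/2$ about its centroid. Then $K'+c_k(K-K)\subset K$. Hence a nonnegative concave function $\rho$ on $K$ satisfies $\rho\ge c\sup_K\rho$ on $K'$. Also, a subgradient $q$ of a convex function $U$ at a point of $K'$ satisfies
$$|q\cdot(x_1-x_2)|\le C\operatorname{osc}_KU\qquad(x_1,x_2\in K). \tag{2}$$
John's theorem gives $|K-K|\asymp|K|$ and $|(K-K)^\circ|\asymp|K|^{-1}$ for the polar body. Therefore
$$|K|\,\mathcal MU(K')\le C(\operatorname{osc}_KU)^k. \tag{3}$$

**Finite slope.** Every element of $\mathcal N$ is at most $C\ell$ on $\Omega$. If $q$ is a subgradient of $u\in\mathcal C_0$ at $0$, then $-q\cdot x\ge|u|\ge0$. So $u$ has finite slope at $0$ if and only if $|u|\le C\ell$.

**Coordinates.** In §§2–5 use linear coordinates $(y,z',t)\in\mathbb R^d\times\mathbb R^{m-1}\times\mathbb R$ such that $t=\ell$, the components of $z=(z',t)$ form a basis of the span of $\mathcal N$, and the positive $t$-axis enters $\Omega$. Then $|z|\le C_0t$ on $\Omega$. There are $r,t_*>0$ such that $\Omega$ contains the ball of radius $4rt$ about $(0,0,t)$ for $0<t\le t_*$. Put
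$$Y_t=\{y:(2y,0,t)\in\Omega\},\qquad G=\{(y,t):0<t<t_*,\ y\in Y_t\},$$
$$\Omega^-=\{(y,z',t):(y,t)\in G,\ |z'|<rt\}.$$

**Lemma 6.** We have $\Omega^-\subset\Omega$ and $\delta\asymp t$ on $\Omega^-$. For $t\le t_*$, every $(y,z',s)\in\Omega$ with $s\le t$ has $y\in CY_t\subset CZ_t$, and
$$V(t)\asymp t^m|Y_t|\asymp t^m|Z_t|.$$

*Proof.* A point of $\Omega^-$ is the midpoint of $(2y,0,t)$ and $(0,2z',t)$. So the ball of radius $rt$ about it lies in $\Omega$. Taking the cone with apex $0$ over the slice at height $t$ gives $V(t)\ge ct^m|Y_t|$.

Let $(y,z',s)\in\Omega$ with $s\le t$. For a small fixed $\varepsilon$, the point $x'=(0,-\varepsilon z',t-\varepsilon s)/(1-\varepsilon)$ is within $4rt$ of $(0,0,t)$. Hence
$$(\varepsilon y,0,t)=\varepsilon(y,z',s)+(1-\varepsilon)x'\in\Omega.$$
Thus $y\in CY_t$. This gives $V(t)\le Ct^m|Y_t|$ and $Z_t\subset C(Y_t-Y_t)$. Finally $0\in Y_t$ and $Y_t\times\{(0,t/2)\}\subset\Omega_t$, so $Y_t\subset Z_t$. ∎

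## 3. Necessity of the test

We prove Theorem 1(a), using the inequality $\det D^2u\ge cf(t)$ only on $\Omega^-$. The proof combines marginal minimum functions, also used in [L4], with volume estimates for sections in the spirit of [M] and [Gu].

Normalize so that $-t\le u\le0$.

**Step 1: a summable defect.** For $|\xi|\le r/2$ let
$$g_\xi(s)=\min\{u(y,s\xi,s):(y,s)\in\overline G\}.$$
This function is convex on $[0,t_*]$, and $-s\le g_\xi(s)\le0$. Thus $H_\xi(T)=g_\xi(2T)-2g_\xi(T)$ is nonnegative and nondecreasing. By telescoping,
$$\int_0^{t_*/2}\frac{H_\xi(T)}{T^2}\,dT=2\int_0^{t_*/2}\Big(\frac{g_\xi(2T)}{2T}-\frac{g_\xi(T)}T\Big)\frac{dT}T\le2\log2 .$$
Let $H$ be twice the mean of $H_\xi$ over $|\xi|\le r/2$. Then $H$ is nondecreasing and $\int_0 H(T)T^{-2}\,dT<\infty$. In particular $H(T)=o(T)$. We claim that
$$|Y_h|^2\int_h^Ts^mf(s)\,ds\le Ch^{d+1}\quad\text{whenever }H(T)\le h,\ \ 0<4h\le T\le t_*/2. \tag{4}$$

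**Step 2: a large set with controlled gradients.** Fix such $h$ and $T$. Let $u^*(p)=\max_{\overline\Omega}(p\cdot x-u)$. For a large constant $C_1$, let $S$ be the Borel set of points of $\Omega^-$ at which $u$ is differentiable and $p=Du=(p_y,p_{z'},p_t)$ satisfies
$$p_y\in C_1h\,(Y_h-Y_h)^\circ,\qquad|p_{z'}|\le C_1,\qquad u^*(p)\le C_1h. \tag{5}$$

By Chebyshev's inequality, at least half of the $\xi$ satisfy $H_\xi(T)\le h$. Fix one of them. Take $a\in\partial g_\xi(T)$ and put $b=aT-g_\xi(T)$. Convexity gives $a\ge-1$ and $0\le b\le H_\xi(T)\le h$. The convex function
$$U(y,s)=u(y,s\xi,s)-as+b$$
satisfies $0\le U\le s+h$ on $\overline G$, and it vanishes at some point of height $T$.

For $2h\le\sigma\le T$, the convex set $K_\sigma=\{U\le2h,\ s\le\sigma\}$ therefore contains $0$, the set $Y_h\times\{h\}$, and a point of height $\sigma$. Hence $|K_\sigma'|\ge c\sigma|Y_h|$, and $c\sigma\le s\le\sigma$ on $K'_\sigma$.

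Let $(y,s)\in K_\sigma'$, and suppose $u$ is differentiable at $x=(y,s\xi,s)$. We check that $x\in S$. The first condition in (5) follows from (2). The second holds because $z'$ can be moved by $rs/2$ within $\Omega^-$, and $|u|\le s$ at that height. For the third, (2) and $0\in K_\sigma$ give
$$u^*(p)=DU\cdot(y,s)-U+b\le Ch.$$

The map $(y,\xi,s)\mapsto(y,s\xi,s)$ has Jacobian $s^{m-1}$. So Fubini's theorem gives
$$|S\cap\{c\sigma\le t\le\sigma\}|\ge c\,\sigma^m|Y_h|.$$
Multiply by $f(\sigma)$ and integrate over $2h\le\sigma\le T$. Since $f$ is doubling and $T\ge4h$,
$$|Y_h|\int_h^Ts^mf(s)\,ds\le C\int_Stf(t)\,dx\le C\int_St\,d\mathcal Mu. \tag{6}$$

**Step 3: the gradient image is small.** On $\Omega$, the measure $\mathcal Mu$ is the image of Lebesgue measure under $Du^*$. Hence
$$\int_St\,d\mathcal Mu=\int_{Du(S)}\partial_{p_t}u^*\,dp.$$
The function $u^*$ is nonnegative and nondecreasing in $p_t$. For fixed $(p_y,p_{z'})$, the integral of $\partial_{p_t}u^*$ over $\{u^*\le C_1h\}$ is thus at most $C_1h$. By (5), $(p_y,p_{z'})$ ranges over a set of volume at most $Ch^d/|Y_h|$. So the right side of (6) is at most $Ch^{d+1}/|Y_h|$. This proves (4).

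**Step 4: conclusion.** For small $h$ we have $H(4h)\le h$. By (4) and Lemma 6, there is $A$ such that
$$T_A(h)\ge\sup\{T\le t_*/2:H(T)\le h\}$$
for all small $h$. Therefore
$$\frac1{T_A(h)}\le\frac2{t_*}+\int_0^{t_*/2}\mathbf 1_{\{H(T)>h\}}\frac{dT}{T^2}.$$
Integrating in $h$ and using Step 1 gives (W). ∎

## 4. Sufficiency of the test

**Proposition 7.** Suppose (W) holds with a doubling function $\widetilde V$ in place of $V$. Suppose there are $\beta<1$ and Euclidean norms $\|\cdot\|_j$ on $\mathbb R^d$, with unit balls $E_j$, such that:

- (N1) $t_j^m|E_j|\le C\widetilde V(t_j)$ and $\|\cdot\|_{j+1}\le C\|\cdot\|_j$.
- (N2) For $(y,z',t)\in\Omega$, we have $\|y\|_j\le1$ if $t\le t_j$, and $\|y\|_j\le C(t/t_j)^\beta$ if $t>t_j$.

Then there is a convex $B\in C(\overline\Omega)$ with $-Ct\le B\le-t$ and $\det D^2B\ge cf(t)$.

*Proof.* **Scales.** By (W), we can choose $h_i\in[t_{i+1},t_i]$ with $\sum t_i/T_A(h_i)<\infty$. Put
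$$T_j=\inf_{i\ge j}4^{i-j}\min\{T_A(h_i),\sqrt{t_i}\}.$$
Then $T_j\to0$ and $T_j\le4T_{j+1}$. Also
$$\frac{t_j}{T_j}\le\sum_{i\ge j}2^{j-i}\Big(\frac{t_i}{T_A(h_i)}+\sqrt{t_i}\Big),$$
so $\sum t_j/T_j<\infty$. Fix $J$ with $T_j\ge8t_j$ for all $j\ge J$. For these $j$ let $I_j=\int_{t_j}^{T_j}s^mf(s)\,ds$. Since $T_j\le T_A(h_j)$, (N1) gives
$$|E_j|^2I_j\le Ct_j^{d+1}. \tag{7}$$

**Building blocks.** For $t\geq0$ define
$$\zeta_j(t)=\frac1{I_j}\int_{t_j}^{T_j}(s-t)_+\,s^{m-1}f(s)\,ds .$$
This function is convex and takes values in $[0,1]$. On $(t_j,T_j)$ it satisfies $\zeta_j''=t^{m-1}f(t)/I_j$. Define the convex functions
$$\psi_j=t_j\Big(\sqrt{1+\|y\|_j^2}+\zeta_j(t)+\frac{12t}{T_j}-3\Big)_+ .$$
On $\Omega$, (N2) and $\sqrt2+1<3$ give
$$0\le\psi_j\le12\,t\,\frac{t_j}{T_j}+Ct\Big(\frac{t_j}t\Big)^{1-\beta}\mathbf 1_{\{t_j<t\}}.$$
So $\sum_{j\ge J}\psi_j$ converges uniformly and is at most $Ct$. For large $C_2$, the convex function
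$$B=\frac{|z'|^2}t+\sum_{j\ge J}\psi_j+\Big(|x|^2-1+\frac{2t}{t_J}\Big)_+-C_2t$$
satisfies $-Ct\le B\le-t$. Here $|x|<1$ is the original Euclidean norm.

**The determinant.** Where $t>t_J$, the third term of $B$ gives $\det D^2B\ge cf(t)$.

Now fix a point of $\Omega$ with $t\le t_J$, and choose $i$ with $t_i<t\le2t_i$. Let $j\ge i$ be the first index for which
$$\|y\|_j\ge3\quad\text{or}\quad T_j\le4t.$$
Either alternative makes the bracket defining $\psi_j$ positive. We also have
$$\|y\|_j\le C\quad\text{and}\quad t_j<t<T_j.$$
For $j=i$ this follows from (N2) and $T_i\ge8t_i$. For $j>i$ it follows from $\|y\|_{j-1}<3$ and $T_{j-1}>4t$.

The Hessian of $|z'|^2/t$ is the quadratic form $\frac2t|dz'-(z'/t)\,dt|^2$. Thus, near our point,
$$\det D^2\Big(\psi_j+\frac{|z'|^2}t\Big)\ge c\,\frac{t_j^d}{|E_j|^2}\cdot\frac{t_j\,t^{m-1}f(t)}{I_j}\cdot t^{1-m}\ge cf(t),$$
by (7). The other terms of $B$ are convex, so the same bound holds for $B$. ∎

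**Proof of Theorem 1(b).** By John's theorem, choose centered ellipsoids with $CZ_{t_j}\subset E_j\subset C\sqrt d\,Z_{t_j}$, where $C$ is large. By Lemma 6 and $Z_t\subset(t/h)Z_h$, these *standard norms* satisfy (N1) and (N2) with $\widetilde V=V$ and $\beta=1$. Under (R) they do so with $\beta<1$. Comparing $u$ with a large multiple of $B$ gives $|u|\le C\ell$. ∎

## 5. Powers and faces

### Proof of Theorem 2

**The two tests agree.** For $f=t^\alpha$, the inequality defining $T_A(h)$ reads
$$\omega(h)\int_1^{T/h}s^{\theta-1}\,ds\le A.$$
Suppose $\omega$ is unbounded. By doubling, it is then arbitrarily large on infinitely many dyadic intervals, and $T_A(h)\le2h$ on these. So both (W) and (W$_\alpha$) fail.

Suppose $\omega$ is bounded. Then:

- for $\theta>0$, we have $h/T_A=\max\{h,(1+\theta A/\omega)^{-1/\theta}\}\asymp h+\omega^{1/\theta}$;
- for $\theta=0$, we have $h/T_A=\max\{h,e^{-A/\omega}\}$;
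- for $\theta<0$, we have $T_A=1$ when $A$ is large.

Hence (W) and (W$_\alpha$) are equivalent.

**Necessity.** Every $u\in\mathcal C_0$ satisfies $|u|\ge c\delta$. If the slope is finite, Lemma 6 gives $|u|\asymp\delta\asymp t$ on $\Omega^-$. So §3 applies to each of the three equations and yields (W$_\alpha$). If $\alpha<n-2\kappa$, then $\omega$ is unbounded, and the slope is infinite.

**Sufficiency.** It is enough to construct the barrier $B$ of Proposition 7 for $f=t^\alpha$. Ordinary comparison then handles (E1), and also (E2) with $\alpha\ge0$. Since $|B|\asymp t$, subcritical comparison with a large multiple of $B$ handles (E3) for $\alpha<n$, as in [N]. If $\alpha\ge n$, use $\det D^2u\le C|u|^{n-1}$ and the barrier for the exponent $n-1>n-2\kappa$.

Under (R), which includes the case $d=0$, the barrier was constructed in §4.

Suppose $\alpha>n-2\kappa$, so that $\omega=O(t^\varepsilon)$ for some $\varepsilon>0$. Multiply the $j$-th standard norm by $t_j^\eta$. Then (N1) and (N2) hold with $\beta=1-\eta$ and $\widetilde V=t^{-\eta d}V$. If $2\eta d<\varepsilon$, then (W$_\alpha$) holds for $\widetilde V$. This proves (a).

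Finally let $d=1$, so that $\theta=\alpha+n$, and assume (W$_\alpha$). The sets $\Omega_t/t$ increase, as $t\downarrow0$, to a cap of the tangent cone, which has infinite volume. Since $\omega=(V/t^n)^2t^\theta$ is bounded, we must have $\theta>0$. Choose $\beta\in(0,1)$ with $\varepsilon:=\theta-2(1-\beta)>0$, and put
$$\Lambda(h)=\sup_{h\le s\le1}|Z_s|(h/s)^\beta,\qquad\widetilde V(h)=h^m\Lambda(h),\qquad\|y\|_j=\frac{|y|}{C\Lambda(t_j)}.$$
The function $\Lambda$ is nondecreasing and doubling, and (N1), (N2) hold. The corresponding function $\widetilde\omega=\widetilde V^2t^{\alpha-n}$ satisfies
$$\widetilde\omega(t_j)^{1/\theta}\le C\sum_{i\le j}2^{-\varepsilon(j-i)/\theta}\,\omega(t_i)^{1/\theta}.$$
The right side is summable in $j$, so Proposition 7 applies. ∎

### Proof of Theorem 3

**Slope.** Here (R) holds and $V\asymp h^m$. We may therefore define $T_A$ by the inequality $\int_h^Ts^mf\le Ah^{d+1}$. Condition (W) is equivalent to $\sum b_k/t_k<\infty$ for some $A$, where $b_k=|\{h:T_A(h)<t_k\}|$.

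Put $e_k=(t_k^{m+1}f(t_k))^{1/(d+1)}$. If $h<c\min(e_k,t_k)$, then $T_A(h)<t_k$. Conversely, $T_A(h)<t_k$ implies $Ah^{d+1}<\int_0^{t_k}s^mf$. Hence
$$c\min(e_k,t_k)\le b_k\le C\sum_{j\ge k}e_j.$$
So (W) is equivalent to $\sum e_k/t_k<\infty$, which is the stated condition. Now apply Theorem 1.

**Solvability implies the integral condition.** We prove this for every bounded convex $u$ with $\det D^2u\ge cf(t)$, whatever its boundary values.

Move the origin into $F^\circ$. After decreasing $r$ and $t_*$, the domain contains
$$\{|y|<2r,\ |z'|\le rt,\ 0<t\le t_*\}.$$
On the part where $t\le t_*/2$, the derivatives of $u$ in the directions $(0,\xi,1)$, $|\xi|\le r$, are bounded above, because $u$ is bounded and convex. Subtract a multiple of $t$ to make them nonpositive.

Let $e=(0,1)\in\mathbb R^m$, and let $D_k$ be the ball of radius $ct_k$ about $t_ke$, with $c$ small and $k$ large. By this monotonicity, the oscillation of $u(y,\cdot)$ on the concentric double of $D_k$ is at most
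$$o_k(y)=u(y,t_{k+1}e)-u(y,t_{k-1}e).$$
The numbers $\bar o_k=\int_{|y|<2r}o_k\,dy$ are summable, by telescoping.

Integrate by parts against a cutoff. For the almost everywhere defined Hessian, the means of $\Delta_yu$ and $\Delta_zu$ over $\{|y|<r\}\times D_k$ are then at most $C$ and $Ct_k^{-2}\bar o_k$, respectively. Almost everywhere,
$$cf\le\det D^2u\le(\Delta_yu)^d(\Delta_zu)^m.$$
Taking $n$-th roots and applying Hölder's inequality gives $t_k^2f(t_k)^{1/m}\le C\bar o_k$. Summing over $k$ proves the integral condition.

**The integral condition implies solvability.** Now $\varepsilon_k=t_k^2f(t_k)^{1/m}$ is summable. The convex function
$$\chi(z)=\max\{\sqrt{1+|z|^2}-1-C_0t,\ -C_0-1\}$$
is bounded and nonpositive on the cone $|z|\le C_0t$. It is uniformly convex on the part of that cone where $t\le1$. Hence, for large $C$ and every $a>0$, the function
$$B_K=a(|y|^2-C)+Ca^{-d/m}\sum_{k\ge K}\varepsilon_k\,\chi(z/t_k)$$
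is nonpositive on $\Omega$ and satisfies $\det D^2B_K\ge f(t)$ for $t\le t_K$. Letting $a=a_K\to0$ slowly enough gives $\|B_K\|_\infty\to0$.

Let $u_K$ solve the Dirichlet problem with density $f(t)\mathbf 1_{\{t>t_K\}}$. Comparison gives $u_K+B_K\le u_{K'}\le u_K$ for $K'\ge K$. So $u_K$ converges uniformly to a solution. ∎

## 6. Proof of Theorem 4

**A lower bound.** On $K=\Omega\cap(2x-\Omega)$, concavity gives $|u|\le2|u(x)|$. On $K'$ we have $\rho\asymp\rho(x)$. So if $u\in\mathcal C_0$ and $\det D^2u\ge c\rho^\alpha$, then (3) gives
$$v(x)^2\rho(x)^\alpha\le C|u(x)|^n. \tag{8}$$
This proves nonexistence for $\alpha<a_0(\rho)$ and infinite slope for $\alpha<a_1$.

**An affine-invariant barrier.** Let $K$ be a bounded convex domain with Macbeath function $v_K$. Put $P=(K-x)^\circ$ and $\Phi(x)=|P|$. The function $\log\Phi$ is the universal barrier of Nesterov and Nemirovskii [NN]. In terms of the support function,
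$$\Phi=\frac1n\int_{S^{n-1}}(h_K(\vartheta)-\vartheta\cdot x)^{-n}\,d\vartheta.$$
Differentiating gives
$$D\Phi=(n+1)\int_Pq\,dq,\qquad D^2\Phi=(n+1)(n+2)\int_Pq\otimes q\,dq.$$
Fix $0<\sigma<1/(n+1)$ and let $W_K=-\Phi^{-\sigma}$. By the Cauchy–Schwarz inequality,
$$D^2W_K\ge\sigma(n+1)\big(1-(n+1)\sigma\big)\,\Phi^{-\sigma-1}\int_Pq\otimes q\,dq .$$
By John's theorem, $\det\int_Pq\otimes q\,dq\ge c|P|^{n+2}$. The polar of $(K-x)\cap(x-K)$ lies in $P-P$, so $\Phi\ge c/v_K$. Thus, with constants depending only on $n$ and $\sigma$,
$$-Cv_K^\sigma\le W_K<0,\qquad\det D^2W_K\ge c\,v_K^{n\sigma-2}. \tag{9}$$
In particular $W_K$ extends continuously by zero to $\partial K$.

**Proof of (a).** If $\alpha>a_0(\rho)$, then $v^2\le C\rho^{-\alpha'}$ for some $\alpha'<\alpha$. So $\rho^\alpha\le Cv^{n\sigma-2}$ for small $\sigma$. A multiple of $W_\Omega$ is then a subsolution in $\mathcal C_0$, and a solution exists.

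We always have $v(x)\le V(2\ell(x))$. At the centroid of $\Omega_t$ we have $v\ge cV(t)$ and $\delta\asymp\ell\asymp t$. These facts give $a_0(\ell)=-2\kappa$, and also $a_1\ge n-2\kappa$.

**Proof of (b).** For $k\ge0$ take $K=\Omega_{2t_k}$ and $M_k=CV(2t_k)^\sigma>\sup|W_K|$. Note that $\sum M_k<\infty$, and that $v_K=v$ on $\{\ell\le t_k\}$. On $K$ define
$$b_k=t_k\max\{W_K-M_k\ell/t_k,\ -2M_k,\ -3M_k\ell/t_k\}.$$
It takes its minimum value $-2t_kM_k$ on $\{\ell=2t_k\}$, so extending it by this constant gives a convex function on $\Omega$.

We have $-3M_k\ell\le b_k\le0$. On $\{t_{k+1}\le\ell\le t_k\}$ the first entry of the maximum is strictly the largest. By (9), $B=\sum b_k$ satisfies
$$-C\ell\le B\le0,\qquad\det D^2B\ge c\,\ell^nv^{n\sigma-2}.$$
If $\alpha>a_1$, then $v\ge c\delta^n$ gives $\delta^\alpha\le C\ell^nv^{n\sigma-2}$ for small $\sigma$. Comparison yields $|u|\le C\ell$.

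It remains to bound $a_1$ from above. Let $t=\ell(x)$. The set $\Omega\cap(2x-\Omega)$ lies in $\Omega_{2t}$ and in a slab of width $2\delta(x)$. The cap $\Omega_{2t}$ has width at least $ct$ in every direction, so its hyperplane sections have area at most $CV(t)/t$. Hence $v\le CV(\ell)\,\delta/\ell$. For $\alpha\ge-2$ this gives
$$v^2\delta^\alpha\ell^{-n}\le C\,\omega(\ell)\,(\delta/\ell)^{\alpha+2}\le C\omega(\ell).$$
So $a_1\le\max\{n-2\kappa,-2\}$.

**Proof of (c).** The cone condition gives $\kappa\ge m\ge n-k$. So for $\alpha>-2$ the assertion follows from (b).

*The case $2k-n<\alpha<-2$.* Put $m=n-k$ and $N=(2m-3)/(-\alpha-2)$. Since $2<-\alpha<m$, we have $m\ge3$ and $N>2$. Write $x=(y,z)\in\mathbb R^k\times\mathbb R^m$ and $\zeta=(z_2,\dots,z_m)$. Let
$$\Omega=B_1\cap\{|(z_1,\dots,z_{m-1})|<z_m\}\cap\{z_1>|\zeta|^N\}.$$
The second set is a cone with a $k$-dimensional ridge.

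For $x\in\Omega$, the ball of radius $\delta=\delta(x)$ about $x$ touches the boundary of one of the three sets. The region $\Omega\cap(2x-\Omega)$ lies within $2\delta$ of the tangent plane at the touching point. In the three cases, its volume is therefore at most
$$C\delta^{(n+1)/2},\qquad C\delta^{m/2},\qquad C\delta^{1+(m-1)/N}.$$
For the cone, rotate the plane to $\{z_1=z_m\}$ and use $z_2^2+\dots+z_{m-1}^2<z_m^2-z_1^2\le C\delta$. For the last set, use that $|\zeta|^N$ exceeds its tangent plane at $\zeta_0$ by at least $c|\zeta-\zeta_0|^N$.

Each of the numbers $n+1$, $m$ and $2+2(m-1)/N=-\alpha+1/N$ exceeds $-\alpha$. So $\alpha>a_0(\delta)$, and (E2) has a solution $u\in\mathcal C_0$.

Let $x_t$ have $z_1=(2^N+1)t^N$, $z_m=t$, and all other coordinates zero. For small $t$, we stay in $\Omega$ if we change $y$ by less than $1/2$, $z_1$ by less than $t^N$, and $\zeta$ by less than $t/4$. So $v(x_t)\ge ct^{N+m-1}$, while $\delta(x_t)\le Ct^N$. By (8),
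$$|u(x_t)|^n\ge c\,t^{N(\alpha+2)+2m-2}=ct.$$
Since $|x_t|\asymp t$, the slope at $0$ is infinite.

*The case $\alpha=-2$.* Let $\Omega$ be a polytope with $0$ in the relative interior of a $k$-face. Choose disjoint half-balls $D_j\subset\Omega\cap\{\ell<4^{-j}\}$ whose flat sides lie in facets.

By the proof of Theorem 3, with $m=1$ and $f=t^{-2}$, no bounded convex function satisfies $\det D^2u\ge\delta^{-2}$ on $D_j$. So the solutions in $\mathcal C_0$ with densities $\min(\delta^{-2},i)\mathbf 1_{D_j}$ are unbounded as $i\to\infty$. Scaling one of them down gives $u_j\in\mathcal C_0$ with
$$\det D^2u_j\le\delta^{-2}\mathbf 1_{D_j},\qquad\|u_j\|_\infty=2^{-j}.$$
By comparison with a constant, $|u_j|$ attains its maximum in $\{\ell\le4^{-j}\}$.

The equation $\mathcal Mu=\sum\mathcal Mu_j$ has the subsolution $\sum u_j\in\mathcal C_0$, and hence a solution $u$. It satisfies $\det D^2u\le\delta^{-2}$ and $u\le u_j$. Thus $\sup|u|/\ell\ge2^j$ for every $j$, and the slope is infinite. ∎

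## 7. Proof of Theorem 5

The pair $(\lambda,w)$ in (1) exists, with $\lambda$ unique and $w$ smooth in the interior [L1, Theorem 1.1]. For $d=1$, $w$ is a sine function.

The equation for $\varphi$ has a negative exponent and is of Cheng–Yau type [CY]. To solve it, replace $\varphi$ by $\varphi+s$ on the right and apply Schauder's fixed point theorem. By comparison, the solutions for $s,s'>0$ differ by at most $|s-s'|$, so they converge uniformly as $s\to0$. The limit is unique by comparison and smooth by interior regularity.

Both (E1) and (E3) have the form
$$\det D^2u=R(x,u):=g(\xi)\,t^{d-m-p}|u|^p,\qquad p<n,$$
and $u$ is smooth in $\Omega$.

**Step 1: geometry.** The slices $\{(y,\xi):(y,t\xi,t)\in\Omega\}$ are convex and uniformly bounded. Each point of $F^\circ\times\Sigma$ belongs to them for small $t$: join a point of $\Omega$ with the same $\xi$ to a suitable point of $F$. By convexity, the same holds for each compact subset of $F^\circ\times\Sigma$.

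The function $N(t)=\max_{\ell=t}|u|$ is concave and vanishes at $0$. The slope is infinite by Theorem 2, so $N(t)/t\to\infty$. Concavity of $|u|$ on the slices gives $|u|\ge cN(t)$ on compact subsets of $F^\circ\times\Sigma$. Therefore
$$|u(y,t\xi,t)|/t\to\infty\quad\text{locally uniformly on }F^\circ\times\Sigma. \tag{10}$$

**Step 2: approximate solutions.** For small $\varepsilon$ of either sign, dilate $F^\circ$ and $\Sigma$ by the factor $1+\varepsilon$ about interior points. Call the results $F_\varepsilon$ and $\Sigma_\varepsilon$. The transported functions $w_\varepsilon,\varphi_\varepsilon$ satisfy (1) up to factors $1+O(\varepsilon)$. For $A,a>0$ and $\eta\ge0$ put
$$P=t\varphi_\varepsilon(\xi),\qquad\tau=\log\frac{Aw_\varepsilon(y)}P,\qquad\Psi(\tau)=a\Big(\frac\tau{1+\eta\tau}\Big)^\gamma,\qquad W=-P\,\Psi(\tau).$$
Where $\tau>0$, the chain rule gives
$$D^2W=\frac{P\Psi'}{w_\varepsilon}(-D^2w_\varepsilon)+(\Psi-\Psi')(-D^2P)+P(\Psi'-\Psi'')\,D\tau\otimes D\tau .$$

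Use the unimodular basis formed by the $y$- and $z'$-coordinate vectors and $e=(0,\xi,1)$. In this basis the first two terms are block diagonal and annihilate $e$. The $z'$-block of $D^2P$ is $t^{-1}D^2\varphi_\varepsilon$, and $D\tau\cdot e=-1/t$. So
$$\det D^2W=\Big(\frac{P\Psi'}{w_\varepsilon}\Big)^d\det(-D^2w_\varepsilon)\cdot\Big(\frac{\Psi-\Psi'}t\Big)^{m-1}\det(-D^2\varphi_\varepsilon)\cdot\frac{P(\Psi'-\Psi'')}{t^2}.$$
We have
$$\frac{\Psi'}\Psi=\frac{\gamma}{\tau(1+\eta\tau)},\qquad\Big|\frac{\Psi''}{\Psi'}\Big|\le\frac{\gamma+2}\tau.$$
Put $a_*=(\lambda\gamma^{d+1})^{-1/(n-p)}$. For large $\tau$ we get $D^2W\ge0$, and (1) gives
$$\frac{\det D^2W}{R(x,W)}=\Big(\frac a{a_*}\Big)^{n-p}(1+\eta\tau)^{-2d-2}\big(1+O(|\varepsilon|+1/\tau)\big), \tag{11}$$
uniformly in $A$ and $\eta$.

**Step 3: the upper bound.** Take $a>a_*$, $\eta=0$ and a small $\varepsilon>0$. Choose $T>0$ so small that $w_\varepsilon(y)$ is defined and bounded away from zero on $\Omega_T$. The same holds for $\varphi_\varepsilon(\xi)$.

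For large $A$, the function $\tau$ is large throughout $\Omega_T$. By (11), $W$ is then a convex subsolution there. Increasing $A$, we also have $W\le u$ on $\partial\Omega_T$. Comparison (subcritical comparison for (E3)) gives $|u|\le|W|$. Thus, locally uniformly,
$$\limsup_{t\to0}\frac{|u|}{t|\log t|^\gamma}\le a\,\varphi_\varepsilon(\xi).$$

**Step 4: the lower bound.** Take $a<a_*$ and $\varepsilon<0$ close to $0$. Choose $\tau_0$ so that the ratio in (11) is at most $1$ for all $\tau\ge\tau_0$ and $\eta\ge0$. Put $M=a\tau_0^\gamma\max\varphi$. By (10), there is $T>0$ such that
$$D=\{y\in F_\varepsilon,\ \xi\in\Sigma_\varepsilon,\ 0<t<T\}\subset\Omega,\qquad|u|\ge Mt\ \text{ on }D.$$
Where $\tau>0$ we have $|W|\le Aa\,w_\varepsilon\tau^\gamma e^{-\tau}$. So we can choose $A$ small, independently of $\eta$, such that $|W|\le MT$ on $O=D\cap\{\tau>\tau_0\}$.

Fix $\eta>0$. The ratio $|W|/|u|$ has upper limit at most $1$ at every boundary point of $O$:

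- Where $\tau=\tau_0$ or $t=T$, we have $|W|\le Mt\le|u|$.
- As $t\to0$, we have $|W|\le a\eta^{-\gamma}P=O(t)$, and (10) applies.
- At the remaining boundary points $w_\varepsilon$ or $\varphi_\varepsilon$ vanishes. Since $P<Aw_\varepsilon$ on $O$, in both cases $P\to0$, and so $W\to0$.

Suppose the ratio had a maximum $\Lambda>1$. Then $W/\Lambda$ would touch $u$ from above at an interior point of $O$. At that point,
$$\det D^2W\ge\Lambda^nR(x,u)=\Lambda^{n-p}R(x,W)>R(x,W),$$
contrary to the choice of $\tau_0$. So $|u|\ge|W|$ on $O$.

Now let $\eta\to0$. On compact subsets of $F_\varepsilon\times\Sigma_\varepsilon$ we have $\tau=|\log t|+O(1)$. Hence, uniformly on those sets,
$$\liminf_{t\to0}\frac{|u|}{t|\log t|^\gamma}\ge a\,\varphi_\varepsilon(\xi).$$
Letting $\varepsilon\to0$ and then $a\to a_*$ in Steps 3 and 4 completes the proof. ∎
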